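\documentclass[11pt, letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{algorithm, algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\maj}{maj}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ind}[2]{\lvert #1 : #2 \rvert}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\vf}{\varphi}
\newcommand{\HomExtSym}{\textsc{HomExtSym}}

\begin{document}
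\title{Homomorphism Extension for Alternating Groups:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a subgroup of polynomial index in the alternating group $A_n$, acting on $m<2^{n-1}/\sqrt n$ points. A theorem of Wuu (2018) says that one can decide in $\poly(n,m)$ time whether the action extends to $A_n$, and can find, count and enumerate the extensions. The original argument reduces the question to an exponentially large subset-sum problem with oracle access.

We give a direct proof. Choose a point $x$ for which the longest orbit of the stabilizer $M_x$ on $\{1,\dots,n\}$ is as short as possible. In any extension, the stabilizer of $x$ is then generated by $M_x$ and an explicit alternating group, unless the extension contains one exceptional action, which the same choice detects. This identifies one orbit of the extension. We remove that orbit and repeat.
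\end{abstract}

\section{Introduction}

Given an action of a subgroup $M\le G$ on a finite set, when is it the restriction of an action of $G$? This is the \textsc{Homomorphism Extension} problem with symmetric codomain, introduced by Wuu~\cite{Wuu18} (see also~\cite{Wuu18b}). We give a short proof of the main theorem of that paper.

\subsection{Connection to list-decoding homomorphism codes}

The problem comes from the local list-decoder of Babai, Black, and Wuu~\cite{BBW18} for homomorphism codes with domain $A_n$. The decoder first recovers homomorphisms on subgroups of small index, and must then extend them to $A_n$. For codomain $S_m$, Theorem~\ref{thm:main} below supplies this second step.

\subsection{Definition and results}

\begin{definition}
\HomExtSym\\
\indent\textbf{Instance:} Generators of a group $G\le S_n$, and a partial map $\gamma:G\rightharpoonup S_m$.\\
\indent\textbf{Solution:} A homomorphism $\vf:G\to S_m$ that agrees with $\gamma$ on $\dom\gamma$.
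\end{definition}

Homomorphisms are specified by their values on generators. Throughout, $G=A_n$ and $M=\langle\dom\gamma\rangle$. As in~\cite{Wuu18}, the input lists are taken to have length $O(n)$, and polynomial time means $\poly(n,m)$. Longer lists only cost a factor polynomial in their length.

The next two statements are Theorems 1.9, 1.10 and 1.22 of~\cite{Wuu18}.

\begin{theorem}[Main]\label{thm:main}
Fix a positive integer $c$. For $G=A_n$, one can find a solution to \HomExtSym, or decide that there is none, in polynomial time, provided that
\begin{enumerate}[(i)]
\item $\ind{A_n}{M}\le n^c$, and
\item $m<2^{n-1}/\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main, counting and enumeration]\label{thm:enum}
Under the same hypotheses, the solutions can be counted in polynomial time, and listed without repetition at polynomial cost per solution.
\end{theorem}

\subsection{Methods}

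The proof in~\cite{Wuu18} encodes actions as multisets of conjugacy classes of subgroups and describes restriction to $M$ by double cosets. This gives a multi-dimensional subset-sum instance, which is shown to be triangular. Its oracles are implemented by algorithms for subgroup conjugacy and double coset membership, and a gluing construction turns its solution back into an action.

We keep the underlying strategy, which is Wuu's: use the Jordan--Liebeck theorem to recognize one $G$-orbit from one $M$-orbit, remove it, and continue. What is new is the rule for choosing the orbit. We look at how point stabilizers act on $[n]=\{1,\dots,n\}$, instead of comparing their orders. The rule is justified by one line of counting. The Frattini argument then gives the stabilizer in $G$ by a single formula, with no cases according to parity (Lemma~\ref{lem:key}). The algorithm works directly on the $m$ points, so the subset-sum problem, its oracles, the double cosets and the conjugacy tests all disappear. Beyond Stirling's formula and textbook permutation group algorithms, the only result we quote is the Jordan--Liebeck theorem.

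The rule also covers two situations that the argument as written in~\cite{Wuu18} does not.

\paragraph{Bisections.} For even $n$, the group $A_n$ acts on the $\frac12\binom{n}{n/2}$ partitions of $[n]$ into two halves. This degree is below $2^{n-1}/\sqrt n$, so the action can occur. The corresponding case of the Jordan--Liebeck theorem is left out of \cite[Theorem 2.5]{Wuu18}.

\paragraph{Longest orbits.} Let $M$ be the setwise stabilizer of $\{1,2\}$, acting on the $k$-subsets of $[n]$, with $n$ large and $k=2n/5$. The proof of \cite[Lemma 5.4]{Wuu18} needs the longest $M$-orbit to consist of the subsets disjoint from $\{1,2\}$. However, that orbit has length $\binom{n-2}{k}$, and the subsets meeting $\{1,2\}$ in one point form a longer orbit, of length $2\binom{n-2}{k-1}$. Our rule selects the disjoint subsets.

\section{Preliminaries}

\subsection{Permutation groups}

Groups act on the right, and $K_x$ is the stabilizer of $x$ in $K$. For $B\subseteq[n]$, we write $\Alt(B)$ for the group of even permutations of $[n]$ that fix every point outside $B$. It is generated by $3$-cycles and is $(\abs B-2)$-transitive on $B$.

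A \defn{bisection} is an unordered partition of $[n]$ into two parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The group $G$ is transitive on bisections. We let $W$ be the stabilizer in $G$ of a fixed one.

\begin{definition}[Majority orbit]
For $K\le S_n$, let $\maj(K)$ be the orbit of $K$ on $[n]$ that has more than $n/2$ points. If there is no such orbit, let $\maj(K)=\emptyset$.
\end{definition}

The following is \cite[Theorem 5.2A]{DM}. The further exceptions listed there all have $n\le 9$.

\begin{theorem}[Jordan--Liebeck]\label{thm:JL}
Let $n\ge10$, let $r$ be an integer with $1\le r\le n/2$, and let $K\le A_n$ have index less than $\binom nr$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $K$ preserves a set $B\subseteq[n]$ with $\abs B>n-r$, and $\Alt(B)\le K$.
\item $n$ is even and $K$ is the stabilizer in $A_n$ of a bisection, of index $\frac12\binom{n}{n/2}$.
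\end{enumerate}
\end{theorem}

Note that $B=\maj(K)$ in case (a).

\subsection{Equivalent actions}

An \defn{$M$-set} is a finite set with an action of $M$. We specify it by the action of the generators of $M$. An \defn{embedding} of $M$-sets is an injective map that commutes with the action, and two actions are \defn{equivalent} if there is a bijective embedding between them. An \defn{extension} of an $M$-set $\Omega$ is a $G$-action on $\Omega$ that restricts to the given $M$-action. Recall that a $G$-orbit with point stabilizer $L$ is equivalent to the coset space $L\backslash G$.

\begin{proposition}[Cancellation]\label{prop:cancel}
Given $M$-sets $Y$ and $\Omega$, one can find an embedding $f:Y\to\Omega$, or decide that there is none, in time $\poly(n,\abs Y,\abs\Omega)$. Up to equivalence, the $M$-set $\Omega\setminus f(Y)$ does not depend on $f$.
\end{proposition}

\begin{proof}
An $M$-set is determined up to equivalence by how many orbits of each equivalence type it has. An embedding exists exactly when these multiplicities for $Y$ are at most those for $\Omega$, and the multiplicities for $\Omega\setminus f(Y)$ are then the differences. So it suffices to find an equivalence between two given orbits when one exists. Such a map is determined by the image of one point. Try each image, propagate along the generators, and check the result.
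\end{proof}

\subsection{Computation in permutation groups}\label{sec:comp}

For a permutation group given by generators, one can test membership and compute the order, the orbits and point stabilizers in polynomial time \cite[Section 3.1]{Ser03}. The same holds for its centralizer in the symmetric group \cite[Section 6.1.2]{Ser03}. We use two immediate consequences.

First, let $\widehat M\le S_n\times S_m$ be generated by the pairs $(s,\gamma(s))$ for $s\in\dom\gamma$. Then $\gamma$ extends to a homomorphism $\psi:M\to S_m$ exactly when $\abs{\widehat M}=\abs M$. We test this and reject if it fails. From now on $[m]$ is therefore an $M$-set. For $x\in[m]$, the stabilizer $M_x$ is computed as the projection of $\widehat M_x$ to $S_n$.

Second, suppose we can test membership in $L\le G$ in polynomial time. Since $Lg=Lh$ if and only if $gh^{-1}\in L$, breadth-first search along the generators of $G$ either lists $L\backslash G$ or finds more than $m$ cosets, in polynomial time. In the former case we can compute the action of any given element of $G$ on the list.

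\section{Finding one orbit of an extension}\label{sec:key}

In this section we read off, from the $M$-action alone, an orbit type that every extension must contain. We work under the following assumption, which is derived from the hypotheses of Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\begin{assumption}\label{ass}
We have $n\ge10$, and we are given a nonempty set $\Sigma\subseteq[n]$ such that $M$ preserves $\Sigma$ and contains $\Alt([n]\setminus\Sigma)$. Moreover, $r:=\lfloor n/2\rfloor-\abs\Sigma$ satisfies $r\ge1$ and $m<\binom nr$.
\end{assumption}

\begin{construction}[The subgroup $L$]\label{con}
Let $\Omega$ be an $M$-set with $1\le\abs\Omega\le m$. Put $O_y=\maj(M_y)$ for $y\in\Omega$. Choose $x\in\Omega$ with $\abs{O_x}$ minimum, and let
\[
L=\begin{cases}
\langle M_x,\ \Alt(O_x\cup\Sigma)\rangle & \text{if } O_x\ne\emptyset,\\
W & \text{if } O_x=\emptyset.
\end{cases}
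\]
\end{construction}

\begin{lemma}[Key lemma]\label{lem:key}
In every extension of $\Omega$, the subgroup $L$ is the stabilizer of a point.
\end{lemma}

\begin{proof}
Fix an extension. Each stabilizer $G_y$ has index at most $m<\binom nr$, so Theorem~\ref{thm:JL} applies to it.

\medskip\noindent\emph{Case 1: some $G_y$ is of type (b).}
Then $G_y$ is the stabilizer of a bisection $\{P,Q\}$ with $\abs P=\abs Q=n/2$. Moving $y$ within its $G$-orbit, we may assume $\Sigma\subseteq P$. The group $M_y$ preserves the nonempty set $\Sigma$, so it cannot interchange $P$ and $Q$. Hence $O_y=\emptyset$, and $O_x=\emptyset$ by minimality. Thus $L=W$, which is conjugate to $G_y$ in $G$ and so is a point stabilizer.

\medskip\noindent\emph{Case 2: every $G_y$ is of type (a).}
We show that $L=G_x$. Put $B_y=\maj(G_y)$. Then
\[
\Alt(B_y)\le G_y,\qquad \abs{B_y}>n/2+\abs\Sigma,\qquad B_{y^g}=(B_y)^g\quad(g\in G).
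\]
The set $B_y\setminus\Sigma$ has more than $n/2$ points. The group $M_y=M\cap G_y$ preserves it and contains $\Alt(B_y\setminus\Sigma)$. Therefore
\[
O_y=B_y\setminus\Sigma\qquad\text{for every } y\in\Omega.
\]
Pick $h\in G$ with $\Sigma\subseteq(B_x)^h$. By the choice of $x$,
\[
\abs{B_x\setminus\Sigma}=\abs{O_x}\le\abs{O_{x^h}}=\abs{B_x}-\abs\Sigma .
\]
This forces $\Sigma\subseteq B_x$. So $O_x\cup\Sigma=B_x$, and $L=\langle M_x,\Alt(B_x)\rangle\le G_x$.

Conversely, let $g\in G_x$. Both $\Sigma$ and $\Sigma^g$ lie in $B_x$, and $\abs{B_x}\ge\abs\Sigma+2$. Hence some $a\in\Alt(B_x)$ agrees with $g$ on $\Sigma$. Then $ga^{-1}\in\Alt([n]\setminus\Sigma)\le M$. Since $ga^{-1}$ fixes $x$, it lies in $M_x$, and so $g\in L$.
\end{proof}

\section{The Search Problem}

We now turn Lemma~\ref{lem:key} into an algorithm and prove Theorem~\ref{thm:main}.

\subsection{Removing one orbit at a time}

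The algorithm returns the action of the generators of $G$ on $\Omega$. A rejection in any recursive call ends the whole computation.

\begin{algorithm}[H]
\caption{Extending an $M$-set}
\begin{algorithmic}[1]
\Procedure{Extend}{$\Omega$}
\State \textbf{if} $\Omega=\emptyset$ \textbf{then return} the empty action
\State Compute $L$ by Construction~\ref{con}
\State List $Y=L\backslash G$; \textbf{reject} as soon as more than $\abs\Omega$ cosets appear \label{line:list}
\State Find an embedding of $M$-sets $f:Y\to\Omega$; \textbf{reject} if there is none \label{line:embed}
\State Let $G$ act on $f(Y)$ by $f(y)^g:=f(y^g)$ \label{line:act}
\State \Return this action together with \Call{Extend}{$\Omega\setminus f(Y)$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:alg}
Under Assumption~\ref{ass}, let $\Omega$ be an $M$-set with at most $m$ points. Then \textsc{Extend}$(\Omega)$ runs in polynomial time, and any action it returns is an extension of $\Omega$. If $\Omega$ has an extension $\vf$, then the algorithm returns an action equivalent to $\vf$. In particular, all extensions of $\Omega$ are equivalent.
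\end{proposition}

\begin{proof}
Each call on a nonempty set removes at least one point, and takes polynomial time by Section~\ref{sec:comp} and Proposition~\ref{prop:cancel}. (Membership in $W$ is tested by inspection.) Since $f$ commutes with $M$, the action in Line~\ref{line:act} extends the given action on $f(Y)$. So any output is an extension.

For the remaining claim we use induction on $\abs\Omega$, the empty case being trivial. Let $\vf$ be an extension. By Lemma~\ref{lem:key}, it has an orbit $Z$ equivalent to $Y$, so Lines~\ref{line:list} and~\ref{line:embed} do not reject. By Proposition~\ref{prop:cancel}, the $M$-sets $\Omega\setminus Z$ and $\Omega\setminus f(Y)$ are equivalent. Carrying $\vf$ across this equivalence gives an extension of $\Omega\setminus f(Y)$. By induction, the recursive call returns an action equivalent to that of $\vf$ on $\Omega\setminus Z$. The action on $f(Y)$ is equivalent to that of $\vf$ on $Z$, so the whole output is equivalent to $\vf$.
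\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is bounded in terms of $c$, then so is $m$ by (ii), and exhaustive search suffices. If $M=G$, then $\psi$ is the only solution. So let $M\ne G$, and let $n\ge\max\{10,\,2c+2\}$ be large enough that
\[
n^c<\binom{n}{c+1},\qquad n^c<\frac12\binom{n}{\lfloor n/2\rfloor},\qquad \frac{2^{n-1}}{\sqrt n}<\binom{n}{\lfloor n/2\rfloor-c}.
\]
The last inequality holds for large $n$ because its right side is asymptotic to $\sqrt{2/\pi}\cdot2^n/\sqrt n$ by Stirling's formula, and $\sqrt{2/\pi}>1/2$.

By (i) and the first two inequalities, $M$ satisfies case (a) of Theorem~\ref{thm:JL} with parameter $c+1$. Compute $\Sigma=[n]\setminus\maj(M)$. Then $M$ preserves $\Sigma$ and contains $\Alt([n]\setminus\Sigma)$. We have $\abs\Sigma\le c$, and $\Sigma\ne\emptyset$ because $M\ne G$. By (ii) and the third inequality, Assumption~\ref{ass} holds. Now apply Proposition~\ref{prop:alg} to $\Omega=[m]$.
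\end{proof}

\section{Generating all extensions}

The counting formula below is the one in \cite[Section 6]{Wuu18}. For enumeration, that paper uses a breadth-first search of Blaha and Luks over canonical coset representatives. We run the search on the homomorphisms themselves, so no representatives are needed.

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
As in Section~\ref{sec:main}, the cases of bounded $n$ and $M=G$ are trivial, and otherwise Assumption~\ref{ass} holds. If \textsc{Extend} rejects, there are no solutions. Suppose it returns $\vf$. By Proposition~\ref{prop:alg}, every solution has the form $g\mapsto\lambda^{-1}\vf(g)\lambda$ with $\lambda\in S_m$. Such a map extends $\psi$ exactly when $\lambda$ lies in the centralizer $C=C_{S_m}(\psi(M))$. So the solutions form one orbit of $C$ under conjugation, and their number is $\abs C/\abs{C_{S_m}(\vf(G))}$. This is computable in polynomial time.

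To list the orbit, run breadth-first search from $\vf$ along the generators of $C$. Record each solution found, as its tuple of values on the generators of $G$, in a trie. Output a solution when it leaves the queue. The work between consecutive outputs is one conjugation and one trie operation for each generator of $C$, which is polynomial.
\end{proof}

\end{document}
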